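# The fastest minimal sets of Pauli strings generating $\mathfrak{su}(2^N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith, Cautrès, Stephen and Poulsen Nautrup showed that $2N+1$ Pauli strings are necessary and sufficient to generate $\mathfrak{su}(2^N)$, and asked for explicit sets that do so at the optimal rate. We prove that for $N\ge3$ every such set needs nested commutators of length $2N-1$, and we construct a set for which this length suffices. A linear-time algorithm finds a shortest commutator for each target. For large $N$, no other minimal set is ever more than eight rounds of commutators ahead of ours. We also determine the optimal growth constant after any fixed even number of rounds. Attaining it requires half of all pairs of generators to anticommute, contrary to the conjectured fraction $0.706$. Finally, one extra generator lowers the optimal length to $N+\mathcal O(1)$, and we find its asymptotic value for every subexponential number of generators.

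---

When a quantum computer is driven by Pauli rotations, the cost of a further Pauli rotation is governed by nested commutators. A commutator of $L$ generators gives a circuit of $2L-1$ native rotations, all but one of them Clifford [1]. A good generating set should therefore be small and should reach every Pauli string with short commutators.

The question of size was settled in Ref. [1], where the minimum was shown to be $2N+1$. The Lie algebras generated by Pauli strings have also been classified [2–4], and criteria for universality are available [3,5]. Less is known about length. For a family of minimal sets, Ref. [1] gives a compiler with output length at most $8N+\mathcal O(1)$ and running time $\mathcal O(N^2)$, along with a lower bound of $N$. It reports lengths of about $2N$ numerically for one example. It also conjectures that generation is fastest when a fraction $f\approx0.706$ of the pairs of generators anticommute, and leaves the construction of optimal sets open. Later length estimates [6,7] concern particular control sets.

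Here we optimize over all generating sets. The best worst-case length of a minimal set turns out to be exactly $2N-1$. The set attaining it is also optimal at every intermediate stage, up to a bounded number of rounds. The value $2N-1$ is twice what counting suggests, and we show that this discrepancy occurs only at the minimal size.

We first fix notation, and then present the optimal set, its compiler, its growth rate and the effect of additional generators. Proofs are given in the appendices.

***Background.***— Let $\mathcal P_N^*$ be the set of non-identity Pauli strings on $N$ qubits, with phases ignored. A set $\mathcal A\subset\mathcal P_N^*$ is *universal* if $i\mathcal A$ generates $\mathfrak{su}(2^N)$. It is *minimal* if, in addition, $|\mathcal A|=2N+1$. The *length* $\ell_{\mathcal A}(P)$ is the least $L$ for which
$$P\propto ad_{G_1}\cdots ad_{G_{L-1}}(G_L)\neq0,\qquad G_1,\dots,G_L\in\mathcal A .$$
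Length $L$ corresponds to $L-1$ rounds in Ref. [1]. By the Jacobi identity and the linear independence of Pauli strings, other bracketings and linear combinations give nothing shorter (see, e.g., Ref. [6]). We write
$$D(\mathcal A)=\max_{P\in\mathcal P_N^*}\ell_{\mathcal A}(P),\qquad g_{\mathcal A}(r)=\#\{P:\ell_{\mathcal A}(P)\le r\}.$$
Let $D(N,m)$ be the minimum of $D(\mathcal A)$ over universal sets of at most $m$ strings.

We regard $\mathcal A$ as a graph whose edges join anticommuting strings. For a subset $x$ spanning $e(x)$ edges, put
$$Q(x)=|x|+e(x)\pmod 2 .$$
This quadratic form is a standard invariant of groups generated by transvections [8], and was applied to Pauli Lie algebras in Refs. [3,4]. If $\mathcal A$ is minimal, each $P$ is the product of exactly two subsets of $\mathcal A$. Exactly one of them has $Q=1$, and we denote it by $x_P$. Commutators can only produce this subset, so $\ell_{\mathcal A}(P)\ge|x_P|$ (Appendix A).

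***Minimal generating sets of optimal length.***— Our main construction is the following.

**Example 1:** Let $n=N$ if $N$ is even and $n=N-3$ if $N$ is odd. On the first $n$ qubits define
$$a_i=Z_i,\qquad b_i=\prod_{j\le n,\ j\ne i}X_j,\qquad i=1,\dots,n .$$
For even $N$, let $\mathcal H=\{Y^{\otimes n}\}$. For odd $N$, let $\mathcal H=\{Y^{\otimes n}\otimes T_j\}_{j=1}^7$, where
$$(T_1,\dots,T_7)=(IXI,\ ZIX,\ ZZI,\ IZZ,\ YZI,\ ZYZ,\ XIX).$$
The set $\mathcal C_N=\{a_i,b_i\}_{i=1}^n\cup\mathcal H$ has $2N+1$ elements.

The strings $a_i$ and $b_j$ anticommute exactly when $i\ne j$, so they form a crown graph. Each element of $\mathcal H$, which we call the hub, is adjacent to the whole crown.

**Theorem 1.** *Let $N\ge3$. Every minimal set $\mathcal A$ has $D(\mathcal A)\ge2N-1$. The set $\mathcal C_N$ is universal and attains this bound. Hence*
$$D(N,2N+1)=2N-1 .$$

The proof occupies Appendices B and C. For the lower bound, we find a string whose subset $x_P$ omits at most two generators. For the upper bound, we compute the length of every string. The restriction on $N$ is needed, since five pairwise anticommuting strings give $D(2,5)=2$.

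***Optimal compiler for Theorem 1.***— Degrees in a subset always refer to the subgraph it induces. The compiler deletes vertices of odd degree from $x_P$, and each deletion undoes one commutator.

> **Algorithm 1.** CrownCompiler$(P)$
>
> 1. Compute $x=x_P\subset\mathcal C_N$ and start an empty list.
> 2. If $|x|>1$ and all degrees in $x$ are even, choose $v\notin x$ with an odd number of neighbours in $x$. Add $v$ to $x$ and append it to the list.
> 3. While $|x|>1$, delete the vertex prescribed by the proof of Lemma C2 and append it to the list.
> 4. Append the remaining vertex and return the list $(G_1,\dots,G_L)$.

**Proposition 1.** *For $N\ge3$ and $P\in\mathcal P_N^*$,*
$$\ell_{\mathcal C_N}(P)=\begin{cases}|x_P|+2&\text{if }|x_P|>1\text{ and all degrees in }x_P\text{ are even},\\ |x_P|&\text{otherwise.}\end{cases}$$
*CrownCompiler returns a sequence of exactly this length in $\mathcal O(N)$ word operations.*

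In particular, every Pauli rotation is a product of at most $4N-3$ rotations generated by elements of $\mathcal C_N$.

***Compilation efficiency of generating sets.***— A set could finish first and yet be slow on most strings. This does not happen for $\mathcal C_N$.

**Theorem 2.** *For all sufficiently large $N$, every minimal set $\mathcal A$ and every $r\ge1$,*
$$g_{\mathcal A}(r)\le g_{\mathcal C_N}(r+8).$$

The proof is in Appendix D. In the early rounds, where the conjecture of Ref. [1] was derived, we can also compare leading constants. For this we use a second example.

**Example 2:** Let $\gamma_1,\dots,\gamma_5=XI,YI,ZX,ZY,ZZ$. These anticommute pairwise and generate $\mathfrak{su}(4)$. By Theorem 1 of Ref. [1], if the products of a set $\mathcal B\subset\mathcal P^*_{N-2}$ give all strings on $N-2$ qubits, then
$$\{\gamma_j\otimes I\}_{j=1}^5\cup\{U_W\otimes W\}_{W\in\mathcal B}$$
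is universal for any choice of $U_W\in\mathcal P_2^*$. Take $\mathcal B=\{X_i,Z_i\}_{i=3}^N$ and distribute the $U_W$ as evenly as possible over $\gamma_1,\dots,\gamma_4$. We call the resulting minimal set $\mathcal E_N$.

**Theorem 3.** *Fix $r\ge3$ and let $m=2N+1\to\infty$. Let $\mathcal A$ be a minimal set in which a fraction $f$ of the pairs anticommute.*

*(a) If $r$ is odd, then*
$$\frac{g_{\mathcal A}(r)}{\binom mr}\le1-\frac{1+r(1-2f)^{r-1}}{2^{r-1}}+\mathcal O(1/N),\qquad \frac{g_{\mathcal C_N}(r)}{\binom mr}=1-\frac1{2^{r-1}}+\mathcal O(1/N).$$

*(b) If $r$ is even, then*
$$\frac{g_{\mathcal A}(r)}{\binom mr}\le\frac34\Big(1+\frac1r\Big)+\mathcal O(1/N),\qquad \frac{g_{\mathcal E_N}(r)}{\binom mr}=\frac34+\mathcal O(1/N).$$

The proof is in Appendix E. By (a), $\mathcal C_N$ is asymptotically optimal after every fixed even number of rounds, and any asymptotically optimal family has $f\to1/2$. The conjectured value $f\approx0.706$ therefore fails at all these stages. After two rounds, for instance, it allows a constant of at most about $0.623$, whereas the optimum is $3/4$.

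This does not contradict the numerical data of Ref. [1], which concern random sets on nine qubits. The estimate behind the conjecture counts ordered sequences of generators, and the number of sequences giving the same string depends on the graph.

Some delay in Theorem 2 is unavoidable. In Example 2, a pairwise anticommuting $\mathcal B$ with constant $U_W$ gives minimal sets with $f\to1$. Optimality at $r=2$ thus requires $f\to1$, while optimality at $r=3$ requires $f\to1/2$.

***Beyond minimal size.***— Let $H_2$ be the binary entropy, with inverse taking values in $[0,1/2]$.

**Theorem 4.** *(a) For $N\ge3$ we have $N\le D(N,2N+2)\le N+25$. If $N$ is even, then $D(N,2N+2)\le N+1$.*

*(b) If $N\to\infty$, $m\ge2N+2$ and $\log m=o(N)$, then*
$$D(N,m)=(1+o(1))\,m\,H_2^{-1}(2N/m).$$

The proof is in Appendix F. The expression in (b) is the bound obtained by counting products of generators. At $m=2N+1$ it would give $(1+o(1))N$, half the true value. For even $N$, the factor of two is recovered by replacing $Y^{\otimes N}$ in $\mathcal C_N$ with $X^{\otimes N}$ and $Z^{\otimes N}$.

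***Discussion.***— These results give the exact cost, in commutator length, of using as few Pauli generators as possible. They also show that a single additional generator removes the difference between commutators and ordinary products, to leading order.

Several questions remain. For even $r$ we have determined the growth constant only within a factor $1+1/r$, and we do not know whether it equals $3/4$. The constants $8$ and $25$ have not been optimized. Finally, $\mathcal C_N$ contains strings of large weight, and it would be useful to know the optimal length under locality constraints.

## Appendix A: Nested commutators and $\mathbb F_2^m$

This appendix collects standard facts [3,4,8], with proofs for completeness. Let $m=|\mathcal A|$. Identify subsets of $\mathcal A$ with vectors in $\mathbb F_2^m$, and write $\mathbf 1$ for the full set. Let $\pi(x)$ be the product of the strings in $x$. Put $B(x,y)=1$ if $\pi(x)$ and $\pi(y)$ anticommute, and $B(x,y)=0$ otherwise.

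The form $B$ is bilinear and alternating. For a vertex $v$, the value $B(x,v)$ is the parity of the number of neighbours of $v$ in $x$. Expanding $Q(x)=\sum_vx_v+\sum_{\text{edges }uv}x_ux_v$ gives
$$Q(x+y)=Q(x)+Q(y)+B(x,y),\tag{A1}$$
and hence
$$Q(x)+Q(x+u)+Q(x+v)+Q(x+u+v)=B(u,v).\tag{A2}$$

A *move* replaces $x$ by $x+v$, where $v$ is a vertex with $B(x,v)=1$. Moves are reversible, and they preserve $Q$ by (A1). Nonzero nested commutators of length $L$ correspond exactly to sequences of $L-1$ moves starting from a single vertex.

Call a vertex of $x$ *removable* if its degree in $x$ is odd. Call $x$ *orderable* if it can be reduced to one vertex by successively deleting removable vertices. Such graphs are also known as dual-critical [9]. Every orderable set has $Q=1$.

**Lemma A1.** *Let $N\ge2$ and $m=2N+1$.*

*(i) If $\mathcal A$ is universal, then $\pi$ is onto and its kernel is $\{0,\rho\}$ with $Q(\rho)=1$.*

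*(ii) Suppose the conclusion of (i) holds. Then $B$ has radical $\{0,\rho\}$, and $P\mapsto x_P$ is a bijection from $\mathcal P_N^*$ to $\{x\ne\rho:Q(x)=1\}$. Every nested commutator producing $P$ has length in $\{|x_P|,|x_P|+2,\dots\}$. Length $|x_P|$ is possible exactly when $x_P$ is orderable.*

*Proof.* (i) Universality makes $\pi$ onto, so its kernel has dimension one. By (A1), $Q(x+\rho)=Q(x)+Q(\rho)$. If $Q(\rho)=0$, then $Q$ depends only on $\pi(x)$, and by universality it equals $1$ on all of $\mathcal P_N^*$. This contradicts (A1) for two distinct commuting strings.

(ii) The radical equals the kernel because only the identity commutes with all strings. The two preimages of $P$ have different values of $Q$, so a sequence of moves producing $P$ must end at $x_P$. Each move changes the size by one, which gives the remaining claims. ∎

## Appendix B: Proof of the lower bound in Theorem 1

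By Lemma A1, it suffices to find $x\ne\rho$ with $Q(x)=1$ and $|x|\ge m-2$.

**Case 1:** $\rho=\mathbf 1$. In a complete graph, moves reach only sets of size one or two. There are $(2N+1)(N+1)$ of these, which is less than $4^N-1$ for $N\ge3$. So there are distinct nonadjacent vertices $u,v$. The set $x=\mathbf 1+u+v$ has $Q(x)=Q(\rho)+Q(u+v)=1$.

**Case 2:** $\rho\ne\mathbf 1$. Choose a vertex $w\notin\rho$. If every edge contained $w$, then $B$ would have rank at most two. So some edge $uv$ avoids $w$. By (A2), at least one of $\mathbf 1$, $\mathbf 1+u$, $\mathbf 1+v$, $\mathbf 1+u+v$ has $Q=1$. All four contain $w$, so none equals $\rho$. ∎

## Appendix C: CrownCompiler and the proofs of Proposition 1 and Theorem 1

We first check that Lemma A1(ii) applies to $\mathcal C_N$. Since $n$ is even, $\prod_ib_i=X^{\otimes n}$. The crown therefore gives all strings on the first $n$ qubits as products. On the last three qubits, for odd $N$, the strings $T_3T_5,T_7,T_2,T_3,T_4,T_1$ successively give $XII,IIX,ZII,IZI,IIZ,IXI$. Thus $\pi$ is onto. The product of all generators is proportional to the identity, so $\rho=\mathbf 1$.

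Two distinct $T_j$ commute exactly when their indices are consecutive modulo $7$. The hub is thus either one vertex or the complement of a $7$-cycle, which has $14$ edges. The total number of edges is $n(n-1)+2n|\mathcal H|+e(\mathcal H)$. This is even, so $Q(\mathbf 1)=1$.

**Lemma C1.** *Let $y\subseteq\mathcal H$ be nonempty. If all degrees in $y$ are odd, then $y$ is a single edge. If all are even and $Q(y)=1$, then $|y|=1$ or $y=\mathcal H$.*

*Proof.* All degrees in $\mathcal H$ are even, so we may assume that $|\mathcal H|=7$ and $y\ne\mathcal H$. The non-edges within $y$ form disjoint paths. The degrees in $y$ have a common parity only if these paths are all single vertices or all single edges. Then $y$ is a vertex, an edge, a triangle, two isolated vertices or a $4$-cycle. The last three have even degrees and $Q=0$. ∎

**Lemma C2.** *If $x\subseteq\mathcal C_N$ has $Q(x)=1$ and contains a removable vertex, then $x$ is orderable.*

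*Proof.* Suppose $x$ contains $d$ full pairs $\{a_i,b_i\}$, together with $p$ unpaired $a$'s and $q$ unpaired $b$'s. Let its hub part $y$ have $k$ vertices and $t$ edges. All congruences below are modulo two.

An unpaired $a$ has degree $q+d+k$, and an unpaired $b$ has degree $p+d+k$. The corresponding paired vertices have degree one less. From $e(x)=(p+d)(q+d)-d+k(p+q+2d)+t$ we get
$$Q(x)\equiv pq+(p+q)(1+d+k)+k+t.\tag{C1}$$
The condition $Q(x)=1$ persists when a removable vertex is deleted. It leaves two situations.

- **(O)** $p+q$ is odd. Then $d\equiv t$, and each pair has exactly one removable vertex. A hub vertex is removable exactly when its degree in $y$ is even.
- **(E)** $p+q$ is even. Then $p\equiv q\equiv1+k+t$. Paired vertices are removable exactly when $d+t$ is odd, and unpaired ones exactly when $d+t$ is even. A hub vertex is removable exactly when its degree in $y$ is odd.

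Deleting a crown vertex interchanges (O) and (E). Deleting a hub vertex does not.

**Statement 1:** *If $y\neq\emptyset$ and (O) holds, then $x$ is orderable.* We use induction on $|x|$. Each rule below ends either at a single vertex or at a smaller set with $y\neq\emptyset$ in situation (O).

1. If $k\ge2$ and some vertex has even degree in $y$, delete it.
2. If $k\ge2$ and there is no such vertex, then $y$ is an edge by Lemma C1, so $d$ is odd. Delete the removable vertex of a pair, and then one hub vertex. Now (E) holds with $d$ even, $t=0$ and $p+q\ge2$. Delete an unpaired vertex.
3. If $k=1$ and $d>0$, then $d$ is even. Delete the removable vertex of a pair. Now (E) holds with $d+t$ odd. Delete a vertex of another pair.
4. If $k=1$ and $d=0$, we may assume by symmetry that $p$ is odd and $q$ is even. Delete an $a$, which has odd degree $q+1$. If crown vertices remain, they are removable by (E). Delete one of them.

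**Statement 2:** *The lemma holds if $y\ne\emptyset$ and (E) holds.* Suppose first that $x=y$. Then $x\neq\mathcal H$, since $x$ has a removable vertex. By Lemma C1, deletions can continue until one vertex remains.

Now suppose that $x$ meets the crown. If a crown vertex is removable, delete it and apply Statement 1. Otherwise some hub vertex is removable. It has a neighbour in $y$, so the hub part stays nonempty when it is deleted. This deletion makes every crown vertex of $x$ removable, and we continue as before.

**Statement 3:** *If $y=\emptyset$ and $x$ contains both an $a$ and a $b$, then $x$ is orderable.* Here $k=t=0$. So (O) forces $d$ to be even, and (E) forces $p$ and $q$ to be odd.

While $d\ge1$, there is a removable vertex. In (O) each pair supplies one. In (E) both paired and unpaired vertices are present, and one of the two kinds is removable. Delete removable vertices until $d=0$. If any deletion took place, the last one started from $d=1$, hence from (E), and it left $p,q\ge1$. If none took place, then $p,q\ge1$ by assumption.

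We now have a complete bipartite graph with nonempty sides whose sizes are not both even. If one side has even size, delete a vertex from it. If both sizes are odd and one is at least three, delete a vertex from that side. This process ends at a single edge, which is orderable.

A subset of the crown with a removable vertex contains both an $a$ and a $b$. The three statements therefore prove the lemma. ∎

*Proof of Proposition 1.* Let $x=x_P$. If $|x|=1$ or $x$ has a removable vertex, apply Lemmas A1 and C2. Otherwise $x$ is not orderable, so $\ell(P)\ge|x|+2$. As $x$ is not in the radical, some vertex $v$ has $B(x,v)=1$, and necessarily $v\notin x$. The set $x+v$ has $Q=1$ and has $v$ as a removable vertex, so it is orderable. This gives length $|x|+2$. In particular, $\mathcal C_N$ is universal.

To compute a preimage of $P$, first match the last three qubits using the hub if $N$ is odd. Then match the remaining $Z$-part using the $a_i$. An $X$-part supported on $S\subseteq\{1,\dots,n\}$ equals $\prod_{i\in S}b_i$ if $|S|$ is even and $\prod_{i\notin S}b_i$ if $|S|$ is odd. Evaluate (C1), and take the complement if the value is zero. These steps and the search for $v$ take $\mathcal O(N)$ operations. If we keep lists of the pairs and of the two kinds of unpaired vertices, each deletion takes $\mathcal O(1)$ operations. ∎

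*Proof of the upper bound in Theorem 1.* Let $x=x_P$ and $z=\mathbf 1+x$. Then $z\ne0$ and $Q(z)=0$, so $|z|\ge2$ and $|x|\le2N-1$. By Proposition 1, it remains to show that $|z|\ge4$ when $|x|>1$ and all degrees in $x$ are even. Lemma C1 excludes this situation when $n=0$, so let $n>0$.

The functional $B(z,\cdot)=B(x,\cdot)$ vanishes on every vertex of $x$, but it does not vanish identically. Hence some degree in $z$ is odd. If $|z|\le3$, this and $Q(z)=0$ force $z$ to be an edge plus an isolated vertex. Being disconnected, $z$ lies entirely in the crown or entirely in the hub. Any vertex $w$ of the other part then lies in $x$ and has three neighbours in $z$. This gives $B(z,w)=1$, a contradiction. ∎

## Appendix D: Proof of Theorem 2

Let $m=2N+1$ and $V_m(r)=\sum_{0\le j\le r}\binom mj$. We show that for every minimal set, $Q$ is balanced on Hamming balls up to a bounded change of radius.

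**Lemma D1.** *Let $N$ be sufficiently large and $\mathcal A$ minimal. Let $\varphi(x)=Q(x+x_0)+c$ with $x_0\in\mathbb F_2^m$ and $c\in\mathbb F_2$. For every integer $s\le N$,*
$$\#\{x:|x|\le s,\ \varphi(x)=1\}\ge\tfrac12V_m(s-3).$$

*Proof.* **Case 1:** $s\le m/3$. Fix an edge $uv$. For each $x$ of size at most $s-2$ avoiding $u$ and $v$, (A2) gives a point with $\varphi=1$ among $x,x+u,x+v,x+u+v$. The count is therefore at least
$$V_{m-2}(s-2)\ge\tfrac14V_m(s-2)\ge\tfrac12V_m(s-3).$$
The last step uses $\binom mi\ge2\binom m{i-1}$ for $i\le m/3$.

**Case 2:** $m/3<s\le N$. Let $K=\lfloor\log_2m\rfloor$. We choose disjoint two-element sets $z_1,\dots,z_K$ with $B(z_i,z_{i'})=0$ for all $i,i'$. After $l<K$ choices, $m-2l>2^l$ vertices remain. Two of them have the same values of $B(\cdot,z_1),\dots,B(\cdot,z_l)$, and these two form $z_{l+1}$.

The function $\Delta_i(x)=\varphi(x+z_i)+\varphi(x)$ equals $B(x,z_i)$ plus a constant. It is unchanged when any $z_{i'}$ is added to $x$. Let $R$ be the common zero set of the $\Delta_i$. Outside $R$, match $x$ with $x+z_i$, where $i$ is the least index with $\Delta_i(x)=1$. This partitions the complement of $R$ into pairs at distance two, each containing one point with $\varphi=1$.

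The radical of $B$ has dimension one. So $R$ is contained in an affine subspace of codimension $\kappa=K-1$. The points of that subspace are determined by a suitable set of $m-\kappa$ coordinates, so $R$ has at most $V_{m-\kappa}(j)$ points of size at most $j$. With $j=s-2$, the count is therefore at least
$$\tfrac12\big(V_m(j)-V_{m-\kappa}(j)\big).$$

It remains to show that $V_{m-\kappa}(j)\le\binom mj$. Since $\binom{m-\kappa}i\le(1-i/m)^\kappa\binom mi$, we have
$$V_{m-\kappa}(j)\le V_m(0.3m)+0.7^{\kappa}\,V_m(j).$$
The first term is exponentially smaller than $\binom mj$, because $m/3-2<j\le N$. The ratio $V_m(j)/\binom mj$ increases with $j$ and is $\mathcal O(\sqrt m)$ at $j=N$. Finally, $0.7^\kappa=o(m^{-1/2})$ because $0.7^2<1/2$. Both terms are thus $o\big(\binom mj\big)$, uniformly in $j$. ∎

*Proof of Theorem 2.* Fix $s\le N$. Applying the lemma to $1+\varphi$ bounds the count for $\varphi$ above by $V_m(s)-\frac12V_m(s-3)$. This is at most $\frac12V_m(s+3)$, since $\binom m{s+i}\ge\binom m{s+1-i}$ for $i=1,2,3$.

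Let $\nu_{\mathcal A}(r)=\#\{x:|x|\le r,\ Q(x)=1\}$. For $r\le N$ we have shown that
$$V_m(r-3)\le2\nu_{\mathcal A}(r)\le V_m(r+3).\tag{D1}$$
For $r>N$, apply both bounds to $\varphi(x)=Q(x+\mathbf 1)$ with $s=2N-r$. Exactly $2^{m-1}$ sets have $Q=1$, so the resulting count is $2^{m-1}-\nu_{\mathcal A}(r)$. The identity $2^m-V_m(j)=V_m(2N-j)$ then gives (D1) again.

If $r+6<m$, then Lemma A1, (D1) and Proposition 1 give
$$g_{\mathcal A}(r)\le\nu_{\mathcal A}(r)\le\tfrac12V_m(r+3)\le\nu_{\mathcal C_N}(r+6)\le g_{\mathcal C_N}(r+8).$$
The last step uses that $\rho$ has size $m$ for $\mathcal C_N$ and so is not counted. If $r+6\ge m$, then $g_{\mathcal C_N}(r+8)=4^N-1$ by Theorem 1. ∎

## Appendix E: Proof of Theorem 3

There are $\mathcal O(m^{r-1})$ subsets of size less than $r$. By Lemma A1, $g_{\mathcal A}(r)/\binom mr$ therefore equals, up to $\mathcal O(1/N)$, the probability that a uniformly random $r$-set is orderable. Sampling vertices with replacement also changes probabilities by only $\mathcal O(1/N)$.

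**Upper bound for odd $r$.** An orderable $r$-set has a vertex of odd degree. We bound the probability that all degrees are even using a character expansion (compare Ref. [11]). For $r=3$ the result is Goodman's inequality [10].

Sample $v_1,\dots,v_r$ independently, and put $\sigma(u,v)=(-1)^{B(u,v)}$. Then
$$\Pr[\text{all degrees even}]=\mathbb E\prod_{i=1}^r\frac{1+\prod_{j\ne i}\sigma(v_i,v_j)}2=2^{-r}\sum_{S\subseteq\{1,\dots,r\}}\mathbb E\prod_{i\in S,\ j\notin S}\sigma(v_i,v_j).$$
Since $r$ is odd, either $S$ or its complement has even size. Condition on the vertices of the other side. The conditional expectation is then an even power of a real number, so every term is nonnegative.

The two terms with $|S|\in\{0,r\}$ equal $1$. Each of the $2r$ terms with $|S|\in\{1,r-1\}$ equals $\mathbb E_v(1-2\deg(v)/m)^{r-1}$. By convexity this is at least $(1-2f)^{r-1}-\mathcal O(1/N)$. Adding these contributions gives the bound in (a).

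**The set $\mathcal C_N$.** With probability $1-\mathcal O(1/N)$, a random $r$-set avoids the hub and contains no full pair. For odd $r$ it then has $Q=1$ by (C1). By Statement 3 of Lemma C2, it is orderable exactly when it meets both sides of the crown. This has probability $1-2^{1-r}+\mathcal O(1/N)$.

**Upper bound for even $r$.** We use the random pairing method, as in Ref. [12]. Choose a random $2r$-set $Z$, split it into $r$ random pairs, and choose one vertex from each pair. The resulting transversal is a uniformly random $r$-set.

Fix $Z$. If it is complete or edgeless, no transversal is orderable, so assume that it is neither. For a fixed pairing, $Q$ is a polynomial of degree at most two in the $r$ binary choices. Unless it is constant, it vanishes on at least a quarter of the transversals. This follows from (A2) if it has a quadratic term, and is clear if it is affine. It therefore suffices to show that $Q$ is constant with probability at most $3/r$ over the pairing.

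For distinct $u,v\in Z$, let
$$S_{uv}=\{w\in Z\setminus\{u,v\}:B(w,u+v)=1\}.$$
Suppose that $Q$ is constant and that $\{u,v\}$ is one of the pairs. By (A1), $S_{uv}$ meets every transversal of the other $r-1$ pairs in an even number of vertices. It is therefore a union of an even number of pairs. As $r-1$ is odd, constancy implies
$$S_{uv}\text{ is a union of pairs, and }S_{uv}\ne Z\setminus\{u,v\}.\tag{E1}$$

Call $u$ and $v$ *twins* if $u=v$ or $S_{uv}=\emptyset$. This is an equivalence relation. It has at least two classes, since $Z$ is neither complete nor edgeless. Choose a class $C$ of size $s\le r$. Reveal the partners of vertices of $C$ one at a time, stopping when a partner lies outside $C$ or $C$ is exhausted.

Consider the event that $s\ge2$ and the first $\lfloor s/2\rfloor$ revealed pairs all lie inside $C$. Its probability is at most $2/(r+1)$, because at the last of these steps at most two of at least $r+1$ available partners lie in $C$.

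Outside this event, we stop at a pair $\{u,v\}$ of non-twins, and the set $R$ of unrevealed vertices has $|R|\ge r$. Moreover, every vertex revealed earlier has a twin in $R$, and lies in $S_{uv}$ exactly when that twin does. Hence $S_{uv}\cap R\neq\emptyset$. If $S_{uv}\supseteq R$, then (E1) fails. Otherwise (E1) requires that no pair leave the proper nonempty subset $S_{uv}\cap R$ of $R$. This is impossible if the subset has odd size. If it has size $2b$, the probability is
$$\frac{(2b-1)!!\,(|R|-2b-1)!!}{(|R|-1)!!}\le\frac1{|R|-1}\le\frac1{r-1}.$$
Thus $Q$ is constant with probability at most $\frac2{r+1}+\frac1{r-1}\le\frac3r$.

**The set $\mathcal E_N$.** With probability $1-\mathcal O(1/N)$, a random $r$-set consists of strings $U_W\otimes W$ whose factors $W$ act on distinct qubits. It then induces a complete multipartite graph, with four possibly empty parts given by $U_W$.

Label the parts by $\mathbb F_2^2$. Since $r$ is even, exactly two parts have odd size if and only if the labels of the sampled vertices have nonzero sum. This has probability $3/4+\mathcal O(1/N)$. Otherwise zero or four parts have odd size, and $Q=0$.

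A graph with exactly two odd parts is orderable, by induction on its even size. At size two it is an edge. At larger size, delete a vertex from a largest odd part, and then a vertex from a nonempty part that now has even size. Both vertices have odd degree when deleted, and again exactly two parts are odd. ∎

## Appendix F: Proof of Theorem 4

The following lemma uses the two-qubit construction of Ref. [1]. The new point is that commuting generators can be handled in batches, so the overhead does not grow with the length.

**Lemma F1.** *Let $\mathcal B$ be a set of strings on $N-2$ qubits that splits into $\chi$ classes of mutually commuting strings. Suppose every string on these qubits is a product of at most $t$ elements of $\mathcal B$. Then*
$$\mathcal A=\{\gamma_j\otimes I\}_{j=1}^5\cup\{\gamma_1\otimes W\}_{W\in\mathcal B}$$
*is universal, and $D(\mathcal A)\le t+8\chi+3$.*

*Proof.* Label $\gamma_j$ by $\{0,j\}$ and $\gamma_j\gamma_k$ by $\{j,k\}$. These are all fifteen elements of $\mathcal P_2^*$. A move by $\gamma_j$ acts on labels as the transposition $(0\,j)$. So any non-identity first factor can be changed to any other in at most four moves.

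Since moves are reversible, it suffices to reduce a target $U\otimes P$ to a generator. If $U=I$, choose $W\in\mathcal B$ anticommuting with $P$. One move by $\gamma_1\otimes W$ then makes the first factor non-identity.

Write the current second factor as a product of at most $t$ elements of $\mathcal B$, and cancel them one class at a time. While a class is being cancelled, the commutation of its members with the second factor does not change.

- For the members that commute with it, first set $U=\gamma_2$. During their cancellation $U$ alternates between $\gamma_2$ and $\gamma_1\gamma_2$. Both anticommute with $\gamma_1$, so each cancellation is a move.
- For the other members, first set $U=\gamma_2\gamma_3$. Now $U$ alternates between $\gamma_2\gamma_3$ and $\gamma_4\gamma_5$. Both commute with $\gamma_1$, so each cancellation is again a move.

We end at some $U\otimes I$, which is at most one move from a generator. The total is at most $t+8\chi+2$ moves. ∎

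*Proof of (a).* The lower bound is a standard covering radius argument (see Ref. [13]). For a universal set of size $m=2N+2$, the kernel of $\pi$ has a basis $\rho_1,\rho_2$. Split the generators into four classes according to membership in $\rho_1$ and $\rho_2$. Let $x$ contain all of the class lying in neither, and half of each other class, rounded down. Every preimage of $\pi(x)$ then has size at least $(m-3)/2$, hence at least $N$. Smaller universal sets are covered by Theorem 1.

For the general upper bound, let $\mathcal B$ consist of the $X_i$, the $Z_i$ and $Y^{\otimes(N-2)}$. These $2N-3$ strings multiply to the identity, so any subset may be replaced by its complement. Lemma F1 with $t=N-2$ and $\chi=3$ gives $N+25$.

For even $N$, replace the hub of $\mathcal C_N$ by $a_0=Z^{\otimes N}$ and $b_0=X^{\otimes N}$. The graph is now a crown with $N+1$ pairs. Its two sides span the kernel of $\pi$. Each side has $Q=1$, and their union has $Q=0$. Every $P\in\mathcal P_N^*$ thus has two complementary preimages with $Q=1$, and one of them, $x$, satisfies $|x|\le N+1$.

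Statement 3 of Lemma C2 did not use the parity of the number of pairs in the crown. So $x$ is orderable if it meets both sides. Otherwise $x$ is a proper subset of one side and has odd size, so $|x|\le N-1$. Adding a vertex of the other side whose partner is not in $x$ is a move, and it gives an orderable set. In either case $\ell(P)\le N+1$. ∎

*Proof of (b).* Put $\tau=mH_2^{-1}(2N/m)$. This tends to infinity because $\log m=o(N)$. Counting products gives $4^N\le V_m(D)$ for $D=D(N,m)$. Since $V_m(D)\le2^{mH_2(D/m)}$ for $D\le m/2$, we obtain $D\ge\tau$.

For the upper bound, we may pass to a subsequence on which $2N/m\to\lambda\in[0,1]$. If $\lambda=1$, then $\tau\sim N$ and (a) suffices. Suppose $\lambda<1$, and put $n=N-2$ and $M=\lfloor(m-5)/2\rfloor$. For large $N$ we have $M\ge n$.

We use the greedy bound for linear covering codes [14]: if $V_M(t)\ge M2^n$, there are $M$ vectors in $\mathbb F_2^n$ such that every vector is a sum of at most $t$ of them. To see this, start with the zero code in $\mathbb F_2^M$, and consider the fraction of points at distance more than $t$ from the code. Adjoining a random vector to the code squares this fraction on average. After $M-n$ suitable choices, the fraction is at most $\exp(-V_M(t)/2^n)<2^{-M}$, so it is zero. Enlarge the code to dimension $M-n$ if necessary, and take the columns of a parity-check matrix.

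Since $V_M(t)\ge2^{MH_2(t/M)}/(M+1)$, for large $N$ we may take
$$t=\Big\lceil M\,H_2^{-1}\Big(\frac{n+2\log_2(M+1)}M\Big)\Big\rceil .$$
The argument of $H_2^{-1}$ is $(1+o(1))\,2N/m$ and stays bounded away from $1$. On any interval $(0,\theta_0]$ with $\theta_0<1/2$, the quantity $\theta H_2'(\theta)/H_2(\theta)$ is bounded below by a positive constant. A relative change of $o(1)$ in the argument therefore changes $H_2^{-1}$ by a factor $1+o(1)$. Hence $2t=(1+o(1))\tau$.

Let $\mathcal B$ consist of the $X$-type and $Z$-type strings supported on the nonzero vectors among these $M$. Every string on $n$ qubits is a product of at most $2t$ of them, and $\chi=2$. Lemma F1 gives a universal set of at most $2M+5\le m$ strings with worst-case length at most $2t+19=(1+o(1))\tau$. ∎
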